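# Self-consistent-field ensembles of disordered superconductors: Linear-time solver and finite correlation length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the fully self-consistent Bogoliubov–de Gennes (BdG) theory of the attractive-$U$ Hubbard model with on-site disorder in dimensions $d\ge2$. Existing solvers control the cost of one self-consistency cycle. Here we control the entire calculation. We prove that the number of cycles needed for a root-mean-square accuracy $\varepsilon$ is independent of the number of sites $N$. A local polynomial implementation reaches this accuracy in $N\exp[C\ln^{1/d}(1/\varepsilon)]$ operations. The result includes zero temperature, the inhomogeneous Hartree shift, and arbitrary interaction and disorder strength. No spectral gap or stability condition is assumed for the disordered sample. The ensemble has a unique thermodynamic limit with positive gap function, and the gap correlations decay exponentially. In strongly disordered films the probability of a very small local gap has a log-normal tail.

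## I. Introduction

### A. General motivation

In a self-consistent-field (scf) ensemble, the matrix elements of a random Hamiltonian are determined by its own eigenstates. Stosiek, Lang and Evers [1] proposed to study such ensembles systematically, partly because self-consistency might generate long-range correlations out of uncorrelated disorder. Their example was the BdG theory of dirty superconductors. They built a kernel-polynomial solver, observed superconducting islands, and extracted a correlation length from the gap autocorrelator.

Their work leaves two questions open. (i) How does the cost of a converged calculation grow with the system size? (ii) Is the correlation length finite in the thermodynamic limit? We answer both analytically. No simulations are reported.

### B. Motivation for a size-independent solver

The cost of a single cycle has been reduced in several steps (Table I). The best scaling is that of Nagai's localized Krylov method [3], which builds on Ref. [4] and is linear in $N$ at fixed polynomial order. These works bound neither the number of cycles nor the order required for a given accuracy. Both could grow with $N$, because large samples contain rare regions with a very small gap.

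| Method | Cost per cycle | Error bound for the scf-fields |
|---|---|---|
| Diagonalization [5] | $O(N^3)$ | not given |
| Kernel polynomials [1,2] | $O(N^2)$ at fixed order | not given |
| Localized Krylov [3] | $O(N)$ at fixed order | not given |
| This work | $O(N)$ at fixed accuracy | uniform in $N$ |

*Table I. Solvers for the fully self-consistent BdG problem.*

The closest rigorous result is due to Bach, Lieb and Solovej [6, Lemma 3.11]. For real hopping on a finite lattice they found a hidden convexity of the mean-field functional and deduced uniqueness of its minimizer. We therefore do not claim finite-volume uniqueness as new.

Convergence of scf-iterations has been analyzed in Refs. [7,8], without size-independent bounds on the error of the fields in a disordered system. Exponential locality of scf-solutions is known under a stability assumption combined with a gap or a positive temperature [9]. It is also known at weak coupling in Hartree–Fock theory [10]. We need none of these restrictions.

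### C. Application to dirty superconductors

BdG simulations find that disorder makes the distribution of the local gap very broad [1,5,11]. Log-normal forms have been reported at weak coupling and attributed to multifractality [12]. Correlation lengths have been measured in Refs. [1,13]. We determine the small-gap asymptotics and prove exponential decay of the correlations.

The central step is that a Ward identity makes the scf-cycle non-expanding in a hyperbolic metric. Such metrics are an established tool for Green's-function fixed-point equations [14]. We combine this step with a Lifshitz-type rare-region argument and with weighted estimates in the manner of Combes–Thomas and Agmon [15].

## II. Model and implementation

### A. The BdG equations

Let $\Lambda$ be $\mathbb Z^d$, or a periodic cube with $N=L^d$ sites, with $d\ge2$. We write $|i-j|$ for the graph distance and $B_r(i)$ for the corresponding ball. The matrix $K$ has entries $-t$ between nearest neighbors, and $t=1$ sets the energy unit. The potentials $V_i$ are bounded, independent and identically distributed. We fix $U>0$, the chemical potential $\mu$ and the temperature $T\ge0$.

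With density $\rho_i$ and real gap function $\Delta_i$, the BdG matrix is $h\sigma_3+\Delta\sigma_1$. Here $h=K+x$ and $x_i=V_i-\mu-U\rho_i/2$. We combine the two fields by setting

$$\phi_i=x_i+\mathrm i\Delta_i,\qquad v_i=V_i-\mu-U/2,\qquad M=K+\phi .$$

A constant Nambu rotation turns the BdG matrix into

$$H=h\sigma_1-\Delta\sigma_2=\begin{pmatrix}0&M\\M^\dagger&0\end{pmatrix}.$$

Let $f(E)=\frac12\tanh(E/2T)$, which is $\frac12\operatorname{sgn}E$ at $T=0$. The scf-conditions for density and gap are the real and imaginary parts of

$$\phi_i=v_i+Uw_i(\phi),\qquad w_i=[f(H)]_{i1,i2}.\tag{1}$$

A solution is *positive* if all $\Delta_i>0$. A field is *admissible* if each $\phi_i$ lies in the half disc

$$\mathbb D_i=\{z:|z-v_i|\le U/2,\ \operatorname{Im}z\ge0\}.$$

Positive solutions are admissible, since $|w_i|\le\frac12$. All fields below satisfy $\|M\|\le E_0:=2d+\sup|v|+U$, where the supremum is over the support of the distribution.

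Our only further hypothesis concerns the clean lattice.

**Assumption (A).** The support of $v_i$ contains a value $v_*\ne0$ such that Eq. (1) on $\mathbb Z^d$ with $v\equiv v_*$ has a constant solution $\phi_*$ with $\Delta_*>0$.

Consider the setting of Ref. [1], with $T=0$ and $V_i$ uniform in $[-W,W]$. The Appendix shows that (A) then holds **for every $U>0$ and $W>0$**, provided

$$|\mu+U/2|<W+v_c .\tag{2}$$

Here $v_c>0$, and $(-v_c,v_c)$ is the range of $v$ over which the clean superconductor passes from full to empty filling.

Throughout, $c,C>0$ denote constants that depend only on $d,U,T$ and the law of $v_i$. Finite systems have $L\ge L_0$, another such constant.

### B. Local evaluation of the scf-cycle

Write $\langle\cdot\rangle$ for the fermionic Matsubara sum $T\sum_\omega$, or for $\int d\omega/2\pi$ at $T=0$. Then $f(E)=\langle E/(E^2+\omega^2)\rangle$. Define

$$q_k(E)=(1-E^2/E_0^2)^k,\qquad p_n(E)=E\sum_{k<n}\Big\langle\frac{E_0^{2k}}{(E_0^2+\omega^2)^{k+1}}\Big\rangle q_k(E).$$

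At $T=0$ the coefficients are $\binom{2k}{k}4^{-k}/2E_0$. Summing the geometric series gives, for $|E|\le E_0$,

$$|f-p_n|=\Big|\Big\langle\frac{E}{E^2+\omega^2}\Big(\frac{E_0^2-E^2}{E_0^2+\omega^2}\Big)^n\Big\rangle\Big|\le\tfrac12q_n .\tag{3}$$

Let $\tilde f$ be any bounded measurable real function with $|\tilde f-f|\le q_n$ on $[-E_0,E_0]$. The solver performs $n$ cycles:

$$\psi^{(0)}_i=v_i+\mathrm iU/2,\qquad \psi_i^{(k+1)}=\mathcal P_i\Big(v_i+U[\tilde f(H(\psi^{(k)}))]_{i1,i2}\Big).\tag{4}$$

Here $\mathcal P_i$ is the Euclidean projection onto $\mathbb D_i$. The choice $\tilde f=f$ is the ordinary scf-cycle without mixing.

For $\tilde f=p_n$, the update at $i$ involves only closed paths inside $B_n(i)$. It requires $O(n)$ sparse products on this ball. The whole calculation therefore costs $O(Nn^{d+2})$ arithmetic operations, and $\psi_i^{(n)}$ depends only on the potential in $B_{n^2}(i)$.

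### C. Convergence and scaling

**Theorem 1.** *Assume (A), and read $e^{-cN}=0$ for $\Lambda=\mathbb Z^d$.*

*(a) With probability at least $1-Ce^{-cN}$, Eq. (1) has exactly one positive solution $\phi$.*

*(b) For every $n\ge1$ and every site $i$,*

$$\mathbb P\Big(|\psi_i^{(n)}-\phi_i|>e^{-\sqrt n}\Big)\le Ce^{-c(\ln n)^d}+Ce^{-cN}.\tag{5}$$

On the exceptional samples in (a) we set $\phi=\psi^{(0)}$. Since all fields are bounded, Eq. (5) has three direct consequences for $\tilde f=p_n$.

(i) *Linear time.* For $N\ge C\ln(1/\varepsilon)$, the choice $n=\exp[C\ln^{1/d}(1/\varepsilon)]$ gives $\mathbb E|\psi_i^{(n)}-\phi_i|^2\le\varepsilon^2$. The total cost is

$$N\exp[C\ln^{1/d}(1/\varepsilon)]=N\varepsilon^{-o(1)} .$$

The fields at one given site can be computed at a cost independent of $N$.

(ii) *Accuracy at every site.* Take $n=\max\{\ln^2(1/\varepsilon),\exp(C\ln^{1/d}N)\}$. By a union bound, all sites have error at most $\varepsilon$ with probability at least $1-C/N$. The cost is $N^{1+o(1)}\ln^{2d+4}(1/\varepsilon)$.

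(iii) *Thermodynamic limit.* Give the periodic cube and $\mathbb Z^d$ the same potential on $B_{n^2}(i)$, with $n$ a small multiple of $\sqrt L$. Their iterates at $i$ coincide. Hence their solutions at $i$ differ in mean square by at most $Ce^{-c(\ln L)^d}$.

## III. Results: statistics of the gap function

### A. Distribution of the local gap

**Theorem 2.** *Assume (A) and let $\Lambda=\mathbb Z^d$. For $0<s<\frac12$,*

$$\mathbb P(\Delta_i<s)\le Ce^{-c\ln^d(1/s)}.$$

*If the support of $v_i$ contains a value with $|v|>2d+U$, then also*

$$\mathbb P(\Delta_i<s)\ge ce^{-C\ln^d(1/s)}.$$

Thus all negative moments of $\Delta_i$ are finite at every disorder strength. For strongly disordered films the tail is log-normal, up to constants in the exponent. This tail comes from rare regions, and multifractality is not needed for it.

### B. Autocorrelations and correlation length

**Theorem 3.** *Assume (A). Uniformly in $L$, and on $\mathbb Z^d$,*

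$$|\operatorname{Cov}(\Delta_i,\Delta_j)|\le Ce^{-c|i-j|}.$$

*The same bound holds with either gap replaced by the density.*

Consequently $\Phi(\mathbf q)=\sum_j\operatorname{Cov}(\Delta_0,\Delta_j)e^{\mathrm i\mathbf q\cdot j}$ is analytic in a complex strip around real $\mathbf q$. By cubic symmetry it is isotropic to second order. Whenever $\Phi(0)\ne0$, we therefore have

$$\Phi(0)/\Phi(\mathbf q)=1+\xi^2q^2+O(q^4)$$

with a finite coefficient $\xi^2$. This is the form fitted numerically in Ref. [1].

## IV. Impact of self-consistency: proofs

### A. Ward identity and locality

The formulas of this subsection hold on any subset of $\Lambda$. Set $A=(MM^\dagger+\omega^2)^{-1}$ and $Q=AM$. Because $M^T=M$, we have $\bar A=(M^\dagger M+\omega^2)^{-1}$ and $Q=M\bar A=Q^T$. Moreover,

$$G=(H-\mathrm i\omega)^{-1}=\begin{pmatrix}\mathrm i\omega A&Q\\Q^\dagger&\mathrm i\omega\bar A\end{pmatrix},\qquad w_i=\langle Q_{ii}\rangle .$$

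The symmetric, non-negative kernel

$$\Pi_{ij}=\big\langle\omega^2|A_{ij}|^2+|Q_{ij}|^2\big\rangle$$

has row sums $\langle A_{ii}\rangle$. Using $M-M^\dagger=2\mathrm i\Delta$ and multiplying out gives

$$Q-Q^\dagger=2\mathrm i\,(\omega^2A\Delta A+Q\Delta Q^\dagger).$$

For $\Delta\ge0$ this yields the Ward identity

$$\operatorname{Im}w_i=\sum_j\Pi_{ij}\Delta_j .\tag{6}$$

We have $Q=M/\omega^2+O(\omega^{-4})$ in norm and $A_{ii}\ge(E_0^2+\omega^2)^{-1}$. Hence there is a constant $c_0>0$ such that

$$\Pi_{ij}\ge c_0\qquad\text{for }|i-j|\le1.\tag{7}$$

For two fields with difference $\delta=\phi-\phi'$, we have $Q-Q'=\omega^2A\delta\bar A'-Q\bar\delta Q'$. Therefore

$$Q_{ii}-Q'_{ii}=\sum_j\big(\omega^2A_{ij}A'_{ij}\delta_j-Q_{ij}Q'_{ij}\bar\delta_j\big).\tag{8}$$

Define $\Gamma_i(\omega)=Q_{ii}\bar\delta_i+\bar Q'_{ii}\delta_i$. Multiply Eq. (8) by $\bar\delta_i$, complete the square in the term $j=i$, and apply Cauchy–Schwarz to the others. This gives

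$$\operatorname{Re}[\bar\delta_i(w_i-w_i')]\le\tfrac12(\Pi_{ii}+\Pi'_{ii})|\delta_i|^2-\tfrac12\langle|\Gamma_i|^2\rangle+\sum_{j\ne i}\sqrt{\Pi_{ij}\Pi'_{ij}}\,|\delta_i||\delta_j| .\tag{9}$$

If both fields satisfy Eq. (1) at $i$, with possibly complex potentials $v_i,v_i'$, then

$$\Gamma_i^\infty:=\lim_{\omega\to\infty}\omega^2\Gamma_i=|\phi_i|^2-|\phi_i'|^2,\qquad U\langle\Gamma_i\rangle=\Gamma_i^\infty-v_i\bar\delta_i-\bar v_i'\delta_i .\tag{10}$$

**Lemma 1.** *Suppose $|\Gamma(\omega)-\Gamma^\infty/\omega^2|\le C\omega^{-4}$ and $|\Gamma^\infty|\le C$. Then $|\Gamma^\infty|+|\langle\Gamma\rangle|$ tends to zero with $\|\Gamma\|:=\langle|\Gamma|^2\rangle^{1/2}$, uniformly in $\Gamma$.*

*Proof.* Let $\Omega\ge\max(1,2\pi T)$. Some frequency in $[\Omega,2\Omega]$ satisfies $|\Gamma(\omega)|\le C\Omega^{-1/2}\|\Gamma\|$. Hence $|\Gamma^\infty|\le C(\Omega^{3/2}\|\Gamma\|+\Omega^{-2})$. Splitting the frequency sum at $\Omega$ gives $|\langle\Gamma\rangle|\le C(\Omega^{1/2}\|\Gamma\|+\Omega^{-1})$. Choose first $\Omega$ large and then $\|\Gamma\|$ small. ∎

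A superscript $B$ denotes quantities computed with $H$ restricted to a set $B$. We say that $H^B$ has gap $m$ if it has no spectrum in $(-m,m)$. This holds if $\Delta\ge m$ on $B$, because then $|(y,M^By)|\ge m\|y\|^2$.

**Lemma 2.** *(a) If $B=B_n(i)$ and $H^B$ has gap $m$, then*

$$\big|[\tilde f(H)]_{i1,i2}-w_i^B\big|\le2e^{-nm^2/E_0^2}.$$

*(b) If $H^B$ has gap $m$ on any set $B$, then $\Pi^B_{ij}\le C_me^{-c_m|i-j|}$.*

*Proof.* (a) The $i$-th diagonal blocks of $p_n(H)$ and $q_n(H)$ equal those of $p_n(H^B)$ and $q_n(H^B)$. By Eq. (3), $|\tilde f-p_n|\le\frac32q_n$. The spectral theorem and Cauchy–Schwarz then bound the matrix element of $\tilde f(H)-p_n(H)$ by

$$\tfrac32\max_a[q_n(H^B)]_{ia,ia}\le\tfrac32e^{-nm^2/E_0^2}.$$

The matrix element of $f(H^B)-p_n(H^B)$ is at most $\frac12e^{-nm^2/E_0^2}$.

(b) Expand $A=\sum_k(E_0^2-MM^\dagger)^k(E_0^2+\omega^2)^{-k-1}$. The $k$-th term has range $2k$, and $\|E_0^2-MM^\dagger\|\le E_0^2-m^2$. Thus $|A_{ij}|+|Q_{ij}|\le C_me^{-c_m|i-j|}/(m^2+\omega^2)$. Now sum over $\omega$. ∎

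Part (a) needs no gap outside the ball.

### B. Rare regions force a positive gap

To construct solutions we temporarily allow a source, replacing $v_i$ by $v_i+\mathrm i\eta$ with $0\le\eta\le U/2$. By Eq. (6), every positive solution satisfies $U\sum_j\Pi_{ij}\Delta_j\le\Delta_i$. Use Eq. (7), the symmetry of $\Pi$, and the inequality $2u_iu_j\le u_i^2\Delta_j/\Delta_i+u_j^2\Delta_i/\Delta_j$. We obtain

$$\Delta_i\ge Uc_0\Delta_j\ \ (|i-j|=1),\qquad U\Pi_{ij}\le1,\qquad U\sum_{ij}\Pi_{ij}u_iu_j\le\sum_iu_i^2,\tag{11}$$

for every finitely supported real $u$.

Call a ball of radius $R$ *good* if $|v_j-v_*|\le\varepsilon_0$ throughout it. Call its center an *anchor*.

**Lemma 3.** *There are $R$, $L_0$ and $0<\varepsilon_0<\min(|v_*|,U)/2$ with the following property. Every positive solution with $\eta\le\varepsilon_0$ has $\Delta_i\ge\Delta_*/2$ somewhere in each good ball.*

*Proof.* Compare $\phi$ with the constant field $\phi'\equiv\phi_*$. The latter solves Eq. (1) with potential $v'=\phi_*-Uw(\phi')$. On $\mathbb Z^d$ we have $v'=v_*$. On a large periodic cube, Lemma 2(a) gives $|v'-v_*|\le\varepsilon_0$. By Eq. (6), $U\sum_j\Pi'_{ij}\le1+C\varepsilon_0$.

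On a good ball $B$ we have $U(w_i-w_i')=\delta_i+O(\varepsilon_0)$. Multiply Eq. (9) by $U$ and sum over $i\in B$.

The terms with $j\notin B$ total $O(R^{d-1})$, since $\Pi_{ij}\le1/U$ and $\Pi'$ decays exponentially. For $j\in B$, use $2\sqrt{\Pi\Pi'}\le\Pi+\Pi'$ and Eq. (11). These terms, including the diagonal ones, total at most $(1+C\varepsilon_0)\sum_B|\delta_i|^2$. It follows that

$$\frac1{|B|}\sum_{i\in B}\langle|\Gamma_i|^2\rangle\le C(\varepsilon_0+R^{-1}).$$

Choose a site at which $\langle|\Gamma_i|^2\rangle$ obeys this bound. By Lemma 1 and Eq. (10), both $|\phi_i|^2-|\phi_*|^2$ and $v_*\operatorname{Re}\delta_i$ become arbitrarily small when $\varepsilon_0$ and $R^{-1}$ are small. Since $v_*\ne0$, so does $\Delta_i^2-\Delta_*^2$. ∎

Fix these constants, and let $\ell_i$ be the distance from $i$ to the nearest anchor. Lemma 3 and Eq. (11) give

$$\Delta_i\ge e^{-C(\ell_i+1)}.\tag{12}$$

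A given ball of radius $R$ is good with a fixed positive probability. A large ball of radius $b$ contains at least $cb^d$ disjoint such balls, where $b\le dL$ in finite volume. Hence

$$\mathbb P\big(B_b(i)\text{ contains no good ball}\big)\le Ce^{-cb^d}.\tag{13}$$

**Existence.** Suppose that there is an anchor. For $\eta>0$, the map $\phi\mapsto v+\mathrm i\eta+Uw(\phi)$ preserves the compact convex set $\prod_i(\mathbb D_i+\mathrm i\eta)$. It is continuous in the product topology, because $H$ has gap $\eta$. The Schauder–Tychonoff theorem gives a fixed point.

Let $\eta\to0$ along a pointwise convergent subsequence. The limit satisfies Eq. (12). Thus $\operatorname{Im}M$ is strictly positive and the limiting $H$ has no kernel. Strong convergence of $H$ then implies strong convergence of $f(H)$, also at $T=0$. The limit is a positive solution of Eq. (1).

From now on $\eta=0$.

### C. Contraction of the scf-cycle

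Equip the upper half plane with the metric $|dz|/\operatorname{Im}z$. Its distance satisfies

$$d_{\mathbb H}(z,z')=2\operatorname{arsinh}\frac{|z-z'|}{2\sqrt{\operatorname{Im}z\operatorname{Im}z'}},\qquad \operatorname{Im}z\ge e^{-d_{\mathbb H}(z,z')}\operatorname{Im}z' .$$

The part of $\mathbb D_i$ above the real axis is geodesically convex. Within it, $|z-z'|\le\frac U2d_{\mathbb H}(z,z')$. Define the local update $S_i(\psi)=v_i+Uw_i^{B_n(i)}(\psi)$, for $n\ge1$.

**Lemma 4.** *There are constants $r,\theta\in(0,1)$ with the following property. Let the sample contain an anchor, let $\phi$ be a positive solution, and suppose $d_{\mathbb H}(S_i(\phi),\phi_i)\le r$. Put $g_j=1-\theta^{\ell_j+1}$. Suppose that $a\ge0$, $0\le s\le r$, and that an admissible $\psi$ satisfies*

$$d_{\mathbb H}(\psi_j,\phi_j)\le a+sg_j\qquad\text{on }B_n(i).$$

*Then*

$$d_{\mathbb H}(S_i(\psi),S_i(\phi))\le a+s\,(g_i-\theta^{\ell_i+1}).$$

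*Proof.* All kernels in this proof refer to $B_n(i)$. Consider a path $z$ of admissible fields with positive imaginary parts. Write $\nu_j=|\dot z_j|/\operatorname{Im}z_j$ for its hyperbolic speeds. Equation (8) gives

$$|\dot w_i|\le\sum_j\Pi_{ij}|\dot z_j|-\beta_i|\dot z_i|,\qquad \beta_i=\langle|Q_{ii}|^2\rangle-|\langle Q_{ii}^2\rangle| .$$

The hyperbolic speed of $S_i(z)$ is therefore at most

$$\sum_jP_{ij}\nu_j-\kappa_i\nu_i,\qquad P_{ij}=\frac{\Pi_{ij}\operatorname{Im}z_j}{\operatorname{Im}w_i},\qquad\kappa_i=\frac{\beta_i\operatorname{Im}z_i}{\operatorname{Im}w_i}.\tag{14}$$

We have $0\le\kappa_i\le P_{ii}$, and Eq. (6) says that $\sum_jP_{ij}=1$. Integrating along geodesics shows that $S_i$ does not increase the maximal distance between two fields.

Now suppose that $z$ is within distance $r$ of $\phi$ at all sites of the ball. Then $S_i(z)$ is within $2r$ of $\phi_i$, so $U\operatorname{Im}w_i\le e^2\Delta_i$. By Eqs. (7) and (11), $P_{ij}\ge e^{-3}(Uc_0)^2$ for every neighbor $j$ of $i$.

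If $i$ is an anchor, then

$$U\operatorname{Im}(\bar z_iw_i)=\operatorname{Im}[\bar z_i(S_i(z)-v_i)]=v_i\Delta_i+O(r).$$

By Eq. (12), this is bounded away from zero for a sufficiently small constant $r$. On the other hand, $\beta_i=2\langle(\operatorname{Im}e^{-\mathrm i\alpha}Q_{ii})^2\rangle$ for a suitable angle $\alpha$. If $\beta_i$ were small, Lemma 1 would make both $e^{-\mathrm i\alpha}z_i$ and $e^{-\mathrm i\alpha}w_i$ nearly real. Then $\operatorname{Im}(\bar z_iw_i)$ would be small. Hence $\beta_i\ge c$, and so $\kappa_i\ge c$ at anchors.

Choose $2\theta$ below these lower bounds on $P_{ij}$ and $\kappa_i$. If $i$ is not an anchor, it has a neighbor $j$ with $\ell_j=\ell_i-1$. If $i$ is an anchor, we use $\kappa_i$. In both cases,

$$\sum_jP_{ij}g_j-\kappa_ig_i\le1-2\theta^{\ell_i+1}=g_i-\theta^{\ell_i+1}.$$

Finally, split each geodesic from $\phi_j$ to $\psi_j$ into a first piece of length at most $sg_j$ and a remainder of length at most $a$. By Eq. (14), the first pieces contribute at most $s(g_i-\theta^{\ell_i+1})$. The remainders contribute at most $a$. ∎

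### D. Proof of Theorem 1

Let $\phi$ be any positive solution. We show that, for a small constant $c_1$ and large $n$,

$$\ell_j\le\ell:=c_1\ln n\ \text{ on }B_{n^2}(o)\quad\Longrightarrow\quad|\psi_o^{(n)}-\phi_o|\le e^{-\sqrt n}.\tag{15}$$

By Eq. (12), the initial distances on this ball are at most $D=C\ell$. Put $\gamma=\theta^{\ell+1}$ and $\lambda=1-n^{-1/3}$. We prove by induction on $k\le n$ that

$$d_{\mathbb H}(\psi_j^{(k)},\phi_j)\le\lambda^k(D+rg_j)\qquad\text{on }B_{(n-k)n}(o).\tag{16}$$

Assume Eq. (16) for some $k<n$, and let $i\in B_{(n-k-1)n}(o)$. On $B_n(i)$, both fields have imaginary part at least $m=e^{-C\ell}$. By Lemma 2(a), each of

$$|\phi_i-S_i(\phi)|,\qquad|\psi_i^{(k+1)}-S_i(\psi^{(k)})|$$

is at most $2Ue^{-nm^2/E_0^2}$. The projection in Eq. (4) cannot increase the second error, because $S_i(\psi^{(k)})\in\mathbb D_i$.

By Eqs. (6) and (7), both values of $S_i$ have imaginary part at least $Uc_0m$. For small $c_1$ and large $n$, the two hyperbolic errors therefore total at most $\tau=n^{1/4}e^{-n^{3/4}}$. By decreasing $c_1$ we also ensure $\gamma r/(D+r)\ge n^{-1/4}$.

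Lemma 4, with $a=\lambda^kD$ and $s=\lambda^kr$, now gives

$$d_{\mathbb H}(\psi_i^{(k+1)},\phi_i)\le\tau+\lambda^k(D+rg_i-r\gamma).$$

For large $n$ we have $(1-\lambda)(D+r)\le r\gamma/2$. Since $\lambda^n\ge e^{-2n^{2/3}}$, we also have $\tau\le\lambda^nr\gamma/2$. This proves Eq. (16) for $k+1$. At $k=n$, the Euclidean error is at most $\frac U2(D+r)e^{-n^{2/3}}$, which proves Eq. (15).

If $c_1\ln n\le dL$, or on $\mathbb Z^d$, Eq. (13) bounds the probability that the hypothesis of Eq. (15) fails by

$$Cn^{2d}e^{-c(c_1\ln n)^d}\le C'e^{-c'(\ln n)^d}.$$

Here we use $d\ge2$. If $c_1\ln n>dL$, a single anchor suffices, and the failure probability is at most $Ce^{-cN}$. Together with the existence result of Sec. IV B, this gives the bound (5).

On a finite lattice with an anchor, Eq. (15) applies for all large $n$. On $\mathbb Z^d$ this holds almost surely, by the Borel–Cantelli lemma. Every positive solution thus equals $\lim_n\psi^{(n)}$, which proves uniqueness. ∎

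### E. Proof of Theorem 2

The upper bound follows from Eqs. (12) and (13).

For the lower bound, choose $\kappa>0$ such that $v_i\ge2d+U+\kappa$ has positive probability. The case of negative $v$ is identical. With probability at least $e^{-C\ell^d}$, this inequality holds throughout $B_\ell(0)$.

On this event, $\operatorname{Re}M^B\ge m:=U/2+\kappa$ for every $B\subset B_\ell(0)$. Hence $H^B$ has gap $m$, and

$$U\sum_j\Pi^B_{ij}=U\langle A^B_{ii}\rangle\le U/2m<1.$$

By Lemma 2(b), there are constants $0<b\le m^2/E_0^2$ and $\vartheta<1$ such that $U\sum_j\Pi^B_{ij}e^{b|i-j|}\le\vartheta$.

For $i\in B_\ell(0)$, put $n_i=\ell-|i|$ and $B=B_{n_i}(i)$. Lemma 2(a) and Eq. (6) give

$$\Delta_i\le U\sum_j\Pi^B_{ij}\Delta_j+2Ue^{-bn_i}.$$

Since $n_j\ge n_i-|i-j|$, the quantity $X=\max_i\Delta_ie^{bn_i}$ satisfies $X\le\vartheta X+2U$. Thus $\Delta_0\le Ce^{-b\ell}$. Taking $\ell=\lceil C\ln(1/s)\rceil$ completes the proof. ∎

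### F. Proof of Theorem 3

Let $\Lambda$ be finite. Resample the potential at one site $o$, and let $\phi,\phi'$ be the two solutions. We will prove

$$\mathbb E|\phi_i-\phi_i'|^2\le Ce^{-c|i-o|}.\tag{17}$$

In this subsection we count only anchors whose good ball avoids $o$. In Steps 1–3 we assume that one exists. Both gap functions are then at least $m_i=e^{-C(\ell_i+1)}$.

*Step 1: weighted inequality.* At an anchor, $\langle|\Gamma_i|^2\rangle\ge c|\delta_i|^2$. To see this, apply Lemma 1 to $\Gamma_i/|\delta_i|$. If its norm were small, Eq. (10) would make both

$$v_i\operatorname{Re}\delta_i\qquad\text{and}\qquad\Gamma_i^\infty=(x_i+x_i')\operatorname{Re}\delta_i+(\Delta_i+\Delta_i')\operatorname{Im}\delta_i$$

small relative to $|\delta_i|$. This is impossible, since $|v_i|$ and $\Delta_i$ are bounded below at anchors.

Let $F$ be a real function with $F_o=0$. Set $u_i=e^{F_i}|\delta_i|$ and $\zeta_i=u_i/\Delta_i$. By Eqs. (1) and (6),

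$$\mathcal E:=\sum_iu_i^2-U\sum_{ij}\Pi_{ij}u_iu_j=\frac U2\sum_{ij}\Pi_{ij}\Delta_i\Delta_j(\zeta_i-\zeta_j)^2 .$$

Multiply Eq. (9) by $2Ue^{2F_i}$, sum over $i$, and symmetrize. Since $U(w_i-w_i')=\delta_i$ for $i\ne o$, we obtain

$$\mathcal E+\mathcal E'+c\sum_{\rm anchors}u_i^2\le C+\mathcal R+\mathcal R',\qquad\mathcal R=U\sum_{ij}\Pi_{ij}[\cosh(F_i-F_j)-1]u_iu_j.\tag{18}$$

The primed forms use $\Pi'$ and $\Delta'$ with the same $u$.

*Step 2: lower bound on the left side.* Join $i$ to a nearest anchor by a shortest path, and telescope $\zeta$ along it. By Eqs. (7) and (12), $u_i^2$ is at most $e^{C(\ell_i+1)}$ times the sum of $u^2$ at the anchor and the terms of $\mathcal E$ on the path.

A given bond or anchor is used only by sites $i$ within distance $\ell_i$ of it. Put $a_i=e^{-C_2(\ell_i+1)}$ with $C_2\ge C+1$. Summing over $i$ gives

$$\sum_ia_iu_i^2\le C\Big(\mathcal E+\sum_{\rm anchors}u_i^2\Big).\tag{19}$$

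*Step 3: the remainder is small.* Assign to each bond $kl$ the length $\epsilon(a_ka_lm_km_l)^{1/2}$, where $\epsilon$ is a small constant. Let $F_i$ be the distance from $o$ in this metric. Let $Y$ be the diagonal matrix with entries $(\epsilon a_k\Delta_k)^{1/2}$. Then $e^FHe^{-F}=H+YZY$ with $\|Z\|\le C$.

The identity $\operatorname{Re}(y,-\sigma_2(H-\mathrm i\omega)y)=(y,\Delta y)$ implies $\|\Delta^{1/2}G\Delta^{1/2}\|\le1$. Hence $\|YGY\|\le\epsilon$ and $\|YG\Delta^{1/2}\|\le\epsilon^{1/2}$. For small $\epsilon$,

$$e^FGe^{-F}-G=-GY\,Z(1+YGYZ)^{-1}\,YG .$$

Multiply by $\Delta^{1/2}$ on the right, take the squared norm of row $(i,1)$, and sum over $\omega$. The same argument applies to $-F$, so

$$\sum_j\Pi_{ij}\big(e^{\pm(F_i-F_j)}-1\big)^2\Delta_j\le C\epsilon\sum_k\Pi_{ik}a_k\Delta_k .$$

Now use $4(\cosh y-1)\le(e^y-1)^2+(e^{-y}-1)^2$ and $2\zeta_i\zeta_j\le\zeta_i^2+\zeta_j^2$. This gives

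$$\mathcal R\le C\epsilon\,U\sum_{ik}\Pi_{ik}\Delta_i\Delta_ka_k\zeta_i^2\le C'\epsilon\Big(\sum_ka_ku_k^2+\mathcal E\Big).$$

The last step uses $\zeta_i^2\le2\zeta_k^2+2(\zeta_i-\zeta_k)^2$ and Eq. (6). The same bound holds for $\mathcal R'$, with $\mathcal E'$ in place of $\mathcal E$.

By Eq. (19), a small $\epsilon$ lets us absorb both remainders in Eq. (18). Therefore $\sum_ia_iu_i^2\le C$, and in particular

$$|\delta_i|^2\le Ce^{C_2\ell_i-2F_i}.\tag{20}$$

*Step 4: growth of $F$.* Fix a large constant $b$, and let $s=\lfloor|i-o|/(2b+1)\rfloor$. On any path from $y_0=o$ to $i$, let $y_{k+1}$ be the site following the last visit to $B_{2b}(y_k)$. This defines $y_1,\dots,y_s$. The balls $B_b(y_k)$ with $k\ge1$ are disjoint and avoid $o$.

There are at most $(Cb^d)^s$ such sequences. By Eq. (13) and independence, the probability that, for some sequence, at least half of these balls contain no good ball is at most

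$$(2Cb^d)^s\,(Ce^{-cb^d})^{s/2}\le e^{-s}.$$

If $B_b(y_k)$ contains a good ball, the bond entering $y_k$ has length bounded below by a constant. Hence $F_i\ge cs$ outside the exceptional event.

By Eq. (13), we also have $\ell_i\le c'|i-o|$ except with probability $Ce^{-c|i-o|}$, for any fixed small $c'$. This event guarantees the anchor assumed above. Taking $c'$ small in Eq. (20), and using boundedness of $\delta$ on the exceptional events, proves Eq. (17).

*Step 5: covariance.* Expansion in martingale differences gives the Efron–Stein covariance bound

$$|\operatorname{Cov}(X,X')|\le\tfrac12\sum_o\|X-X^{o}\|_2\,\|X'-X'^{o}\|_2 ,$$

where the superscript denotes resampling of $v_o$. By Eq. (17),

$$|\operatorname{Cov}(\Delta_i,\Delta_j)|\le C\sum_oe^{-c|i-o|-c|j-o|}\le Ce^{-c'|i-j|}.$$

The same argument covers $\rho_i=1-2(x_i-v_i)/U$. Consequence (iii) of Sec. II C transfers the bound to $\mathbb Z^d$. ∎

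## V. Conclusions

The fully self-consistent BdG problem with on-site disorder can be solved in time linear in the system size, with a guaranteed error. This includes zero temperature and non-perturbative values of $U$ and $W$. Three statements about the ensemble follow from the analysis.

(i) The positive solution is almost surely unique in infinite volume.

(ii) Its correlations decay exponentially. In this model, self-consistency does not generate critical correlations of the gap or density anywhere in the window (2).

(iii) The small-gap tail in strongly disordered films is log-normal.

The results have limits. The constants involve the probability of a good ball and can be very poor at weak coupling, so the bounds describe scaling and do not predict run times. We work at fixed chemical potential, whereas Ref. [1] fixes the filling. Vortex solutions and phase fluctuations beyond mean field are not treated. The sign of $\xi^2$ and the non-monotonic dependence on $W$ found numerically in Refs. [1,13] remain open analytically.

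## Appendix: Assumption (A) at zero temperature

Let $e_k=-2\sum_a\cos k_a$, and let $\int$ denote the normalized Brillouin-zone integral. For a constant field with $\Delta>0$, put $E_k=\sqrt{(e_k+x)^2+\Delta^2}$. Equation (1) becomes

$$I(x,\Delta):=U\!\int\frac1{2E_k}=1,\qquad v=x-U\!\int\frac{e_k+x}{2E_k}.$$

Define $x_c=\inf\{x\ge2d:I(x,0)\le1\}$. Monotone convergence gives $I(x_c,0)\le1$. Jensen's inequality gives $I(x_c,0)>U/2x_c$. Hence $v_c:=x_c-U/2>0$.

For $|x|<x_c$ we have $I(x,0)>1$; the integral diverges when $|x|<2d$. Since $I$ decreases strictly to zero in $\Delta$, there is a unique solution $\Delta(x)>0$. It is continuous in $x$ and tends to zero as $x\to\pm x_c$.

At these endpoints the density tends to $0$ or $2$, and $v(x)\to\pm v_c$. By continuity, every $v\in(-v_c,v_c)$ admits a constant positive solution. Under condition (2), the support of $v_i$ meets $(-v_c,v_c)$ in an interval of positive length. This interval contains a nonzero $v_*$, so (A) holds.
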